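\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{Median eigenvalues of fullerenes and other cubic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\DEF}[1]{{\em #1\/}}
\renewcommand\l{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\CC{\mathbb{C}}
\newcommand\LL{\mathbb{L}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\maketitle

\begin{abstract}
It is shown that every fullerene on $n$ vertices has at least $n/2-9$ positive and at least $n/2-3$ negative eigenvalues, and that the second bound is attained infinitely often. Thus zero is always within a bounded number of places from the median eigenvalues. Both bounds come from a theorem on arbitrary subcubic graphs in orientable surfaces, which involves only the number of edges, the genus and the face lengths modulo 6. It follows that the HL-index of a fullerene of diameter $D$ is $O(D/n)$. We also prove that the whole spectrum of a fullerene is symmetric about zero, up to a shift of $O(\log^2 n)$ places and a polynomially small error.
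\end{abstract}

\section{Introduction}

In the H\"uckel model, the orbital energies of a conjugated molecule are given by the eigenvalues $\l_1\ge\l_2\ge\cdots\ge\l_n$ of the adjacency matrix $A$ of its molecular graph $G$. An orbital is bonding, nonbonding or antibonding according as its eigenvalue is positive, zero or negative. We write $n_+(G)$, $n_0(G)$ and $n_-(G)$ for the numbers of such eigenvalues. The highest occupied and the lowest unoccupied orbital of the neutral molecule (HOMO and LUMO) belong to the \DEF{median eigenvalues} $\l_h$ and $\l_\ell$, where $h=\lfloor\frac{n+1}{2}\rfloor$ and $\ell=\lceil\frac{n+1}{2}\rceil$. Fowler and Pisanski \cite{FP1,FP2} initiated the study of the \DEF{HL-index}
$$R(G)=\max\{|\l_h|,|\l_\ell|\}.$$

The graphs of chemical interest are \DEF{subcubic}, that is, of maximum degree at most 3. For these, the following bound was obtained by Mohar \cite{Moh} in the bipartite case, and by Acharya, Jeter and Jiang in general. See \cite{MT,AJZ} for larger degrees.

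\begin{theorem}[\cite{Moh,AJJ}]
\label{thm:known}
Every connected subcubic graph $G$ other than the Heawood graph satisfies $R(G)\le1$.
\end{theorem}

Theorem \ref{thm:known} does not say where zero lies in relation to the median eigenvalues, and this is what decides whether bonding orbitals stay empty or antibonding ones are occupied. For bipartite graphs the answer is given by the pairing theorem $\l_i+\l_{n+1-i}=0$ of Coulson and Rushbrooke \cite{CR}. That theorem does not apply to \DEF{fullerenes}, the connected cubic plane graphs whose faces are twelve pentagons and any number of hexagons.

Manolopoulos, Woodall and Fowler \cite{MWF} proved that the so-called leapfrog fullerenes have $n_+=n_-=n/2$. It was conjectured that $n_+\ge n_-$ for all fullerenes, until Fowler \cite{Fow} found counterexamples, the smallest of them on 628 vertices. Zero eigenvalues of fullerenes were studied by Sciriha and Fowler \cite{SF}. For the related graphs whose faces are triangles and hexagons, DeVos, Goddyn, Mohar and \v S\'amal \cite{DGMS} proved Fowler's conjecture that all eigenvalues but four are paired. Their proof uses an abelian group structure that fullerenes lack. The best published estimate for all fullerenes that we know of is $n_\pm\le n/2+\sqrt{3n/5}$. It follows by interlacing from the bound on the independence number due to Faria, Klein and Stehl\'{\i}k \cite{FKS}.

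Our first result replaces the square root by constants.

\begin{theorem}
\label{thm:fullerene}
Every fullerene $G$ of order $n$ satisfies
$$ n_+(G)\ge \frac n2-9 \qquad\textrm{and}\qquad n_-(G)\ge \frac n2-3 .$$
In particular, $n_+(G)+n_0(G)\le n/2+3$ and $n_0(G)\le12$. For every $n\ge30$ that is divisible by $10$, there is a fullerene with $n_+=n/2+3$ and $n_-=n/2-3$.
\end{theorem}

In chemical terms, no fullerene, whatever its size and shape, has room for more than six additional electrons in its bonding and nonbonding orbitals. We do not know whether the constant 9 is optimal.

Theorem \ref{thm:fullerene} is a special case of a result that holds on every orientable surface. Graphs are simple, embeddings are 2-cell, $|F|$ denotes the length of a face $F$, and $\{x\}$ is the fractional part of $x$.

\begin{theorem}
\label{thm:maps}
Let $G$ be a connected subcubic graph with $m\ge1$ edges, embedded in the orientable surface of genus $g$. Put
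$$
 b_+=\frac m3+1-g-\sum_F\Bigl\{\frac{|F|}{6}\Bigr\},\qquad
 b_-=\frac m3+1-g-\sum_F\Bigl\{\frac{2|F|}{3}\Bigr\},
$$
where the sums run over all faces. Then the following holds for both signs.

{\rm (a)} $n_\pm(G)+n_0(G)\ge b_\pm$.

{\rm (b)} If\/ $G$ is cubic, then $n_\pm(G)\ge b_\pm-2$.

{\rm (c)} If\/ $G$ is cubic and some face length is not divisible by $3$, then $n_\pm(G)\ge b_\pm$.
\end{theorem}

In a cubic graph $m/3=n/2$, and hexagons contribute nothing to either sum. So $n_+$ and $n_-$ differ from $n/2$ by $O(g+k+1)$, where $k$ is the number of non-hexagonal faces.

Once the position of zero is known, the size of the median eigenvalues can be estimated.

\begin{theorem}
\label{thm:HL}
There is a constant $C$ such that every fullerene $G$ of order $n$ satisfies $R(G)\le C\diam(G)/n$.
\end{theorem}

For fullerenes of diameter $O(\sqrt n\,)$, the bound of Theorem \ref{thm:known} thus improves to $O(n^{-1/2})$. Our last result shows that an approximate pairing theorem holds throughout the spectrum.

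\begin{theorem}
\label{thm:pairing}
There is a constant $C$ with the following property. Let $G$ be a connected cubic graph of order $n$ embedded in an orientable surface, and let $\mu$ be the sum of the lengths of its non-hexagonal faces. Let\/ $0<\eta\le1$ and $k=C(\mu+1)\log^2(n/\eta)$. Then
$$
 \l_i+\l_j\le\eta \ \textrm{ if }\ i+j\ge n+1+k,\qquad\textrm{and}\qquad
 \l_i+\l_j\ge-\eta \ \textrm{ if }\ i+j\le n+1-k.
$$
\end{theorem}

Fullerenes have $\mu=60$, so a shift of $O(\log^2n)$ places pairs their eigenvalues up to an error of, say, $n^{-10}$. Deleting edges to make the graph bipartite \cite{FKS} gives only a shift of order $\sqrt n$. We do not know whether a bounded shift suffices.

\section{Interlacing and angle sums}

As in \cite{Moh}, we use interlacing, but in the opposite direction: instead of deleting vertices, we realize $A$ as a restriction of a larger Hermitian form whose inertia can be computed exactly. For a Hermitian form $M$, let $n_-(M)$ be its negative index, $\rad M$ its radical, and $n_0(M)=\dim\rad M$.

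\begin{lemma}
\label{lem:interlacing}
Let $M$ be a Hermitian form on a space $L$, and let $Y$ be a subspace of $L$. If $M$ is negative definite on $Y$, then $\dim Y\le n_-(M)$. If $M$ is negative semidefinite on $Y$, then $\dim Y\le n_-(M)+\dim(Y\cap\rad M)$.
\end{lemma}

\begin{proof}
Take an $M$-orthogonal decomposition $L=L_-\oplus L_+\oplus\rad M$, with $M$ negative definite on $L_-$ and positive definite on $L_+$. The kernel of the projection from $Y$ to $L_-$ is zero in the first case, and is $Y\cap\rad M$ in the second.
\end{proof}

Let $U$ be a unitary operator with eigenvalues $e^{2\pi i\tau_1},\dots,e^{2\pi i\tau_N}$, where $0\le\tau_j<1$. Its \DEF{angle sum} is $\theta(U)=\tau_1+\cdots+\tau_N$. If 1 is not an eigenvalue of $U$, then
$$H(U)=i(U+I)(U-I)^{-1}$$
is Hermitian, with eigenvalues $\cot\pi\tau_j$.

The next lemma is a version of a classical formula that expresses Meyer's signature cocycle on the unitary group through eigenvalue angles; see \cite{Mey,Ati}. We include a proof, since the description of the radical will be needed as well.

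\begin{lemma}
\label{lem:meyer}
Let\/ $U$ and $W$ be unitary operators on $\CC^N$, where $1$ is not an eigenvalue of\/ $U$. On the image $L$ of\/ $W-I$, define
$$M(x)=\langle x,H(U)x\rangle+\langle x,H(W|_L)x\rangle.$$

{\rm (a)} The map $z\mapsto(W-I)z$ is an isomorphism from $\ker(UW-I)$ onto $\rad M$.

{\rm (b)} $n_-(M)+n_0(M)=\theta(U)+\theta(W)-\theta(UW)$.
\end{lemma}

\begin{proof}
(a) We have $L^\perp=\ker(W-I)$. A vector $x\in L$ is in the radical if and only if $H(U)x+H(W|_L)x\in L^\perp$. Write $x=(W-I)z$. The component $z_0$ of $z$ in $L^\perp$ may be chosen freely, and $i(W+I)z=H(W|_L)x+2iz_0$. Hence $x\in\rad M$ if and only if $z$ can be chosen so that
$$H(U)(W-I)z+i(W+I)z=0.$$
After multiplication by the invertible operator $U-I$, this equation becomes $2i(UW-I)z=0$. The map is injective, because $UWz=z$ and $Wz=z$ imply $Uz=z$, and so $z=0$.

(b) For $t\ge0$, let $H_t=H(U)+tI$ and $U_t=(H_t+iI)(H_t-iI)^{-1}$. Then $U_0=U$ and $H(U_t)=H_t$. The form associated with $U_t$ and $W$ is $M(x)+t\|x\|^2$, so (a) gives
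\begin{equation}
\label{eq:crossings}
 n_-(M)+n_0(M)=\sum_{t\ge0}\dim\ker(U_tW-I).
\end{equation}
The unitary operator $U_tW$ depends analytically on $t$. By Rellich's theorem (cf.\ \cite[Chapter II]{Kato}), its eigenvalues can be written as $e^{2\pi i\tau_j(t)}$ with real analytic functions $\tau_j$, and corresponding unit eigenvectors $z_j(t)$ can be chosen analytically. The derivative of $U_tW$ is $-iX_tU_tW$, where $X_t=2(H_t^2+I)^{-1}$ is positive definite. Therefore
$$2\pi\tau_j'(t)=-\langle z_j,X_tz_j\rangle<0.$$
Since $\|X_t\|=O(t^{-2})$, each $\tau_j$ has a limit as $t\to\infty$. After adding an integer to $\tau_j$, we may assume that this limit lies in $[0,1)$. Then $\tau_j$ takes an integer value exactly $\lfloor\tau_j(0)\rfloor$ times, and the right side of (\ref{eq:crossings}) equals
$$\sum_j\lfloor\tau_j(0)\rfloor=\sum_j\tau_j(0)-\theta(UW).$$
Comparing determinants shows that $\sum_j\tau_j(t)-\theta(U_t)-\theta(W)$ is an integer. It is continuous in $t$, and it tends to 0 as $t\to\infty$, because $\theta(U_t)\to0$ and $U_tW\to W$. Hence $\sum_j\tau_j(0)=\theta(U)+\theta(W)$, which proves (b).
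\end{proof}

\section{Counting eigenvalues by faces}
\label{sect:faces}

Throughout this section, $G$ is an embedded graph as in Theorem \ref{thm:maps}, with $n$ vertices, $m$ edges and $f$ faces. We write $b_\ve$ for $b_+$ or $b_-$ according to the sign of $\ve$.

\begin{lemma}
\label{lem:form}
For $\ve=\pm1$, there is a Hermitian form $M$ on a space $L$ and an injective linear map $y\mapsto\hat y$ from $\CC^{V(G)}$ to $L$ with the following properties.

{\rm (a)} $M(\hat y)=\frac{2}{\sqrt3}\,\langle y,\ve Ay\rangle$ for every $y$.

{\rm (b)} $n_-(M)=n-b_\ve$.

{\rm (c)} If\/ $G$ is cubic, then the vectors $\hat y$ that lie in $\rad M$ form a space of dimension at most $2$. This space is zero if some face length is not divisible by $3$.
\end{lemma}

We first derive the two theorems from the lemma.

\begin{proof}[Proof of Theorems \ref{thm:fullerene} and \ref{thm:maps}]
Apply Lemma \ref{lem:interlacing} to the image of the span of the eigenvectors of $\ve A$ with negative eigenvalues. It shows that there are at most $n-b_\ve$ such eigenvalues, which is part (a) of Theorem \ref{thm:maps}. Applying it to the eigenvectors with nonpositive eigenvalues, and using Lemma \ref{lem:form}(c), gives parts (b) and (c).

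For a fullerene, $b_+=n/2+1-12\cdot\frac56=n/2-9$ and $b_-=n/2+1-12\cdot\frac13=n/2-3$. Part (c) applies, since there are pentagonal faces. The examples with equality are given in the appendix.
\end{proof}

A \DEF{dart} is an edge together with a direction. Let $\bar d$ be the reverse of a dart $d$, and let $\rho d$ be the dart that follows $d$ in the rotation around its initial vertex. The faces are the orbits of the permutation $\varphi d=\rho\bar d$, and the length of a face is the size of its orbit. On the space of complex functions on darts we have the unitary operators
$$(Qx)(d)=x(\bar d)\qquad\textrm{and}\qquad(Px)(d)=x(\rho d),$$
and $(QPx)(d)=x(\varphi d)$. For $y\in\CC^{V(G)}$, let $\hat y(d)$ be the value of $y$ at the initial vertex of $d$. The functions $\hat y$ are precisely the fixed vectors of $P$, and $\langle\hat y,Q\hat y\rangle=\langle y,Ay\rangle$.

\begin{proof}[Proof of Lemma \ref{lem:form}]
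Let $\omega=e^{2\pi i/3}$, and let $L$ and $M$ be given by Lemma \ref{lem:meyer} for
$$U=\ve e^{\pi i/3}Q\qquad\textrm{and}\qquad W=\omega^2P.$$
Put $c=\frac16$ if $\ve=1$, and $c=\frac23$ if $\ve=-1$. With $\kappa=e^{2\pi ic}$ we have $UW=\kappa^{-1}QP$.

\medskip

\emph{Claim 1. Property {\rm(a)} holds.}
The operator $\ve Q$ has eigenvalues $1$ and $-1$, each with multiplicity $m$. On the two eigenspaces, $U$ has angles $\tau=\frac16$ and $\tau=\frac23$, so $H(U)$ takes the values $\sqrt3$ and $-1/\sqrt3$. Thus $H(U)=(I+2\ve Q)/\sqrt3$. Since $W\hat y=\omega^2\hat y$, we have $\hat y\in L$ and $H(W|_L)\hat y=-\hat y/\sqrt3$. Adding the two terms gives $M(\hat y)=\frac{2\ve}{\sqrt3}\langle\hat y,Q\hat y\rangle$.

\medskip

\emph{Claim 2. Property {\rm(b)} holds.}
We have just seen that $\theta(U)=5m/6$. On the darts leaving a vertex of degree 1, 2 or 3, the angles of $W$ are, respectively,
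$$\tfrac23;\qquad \tfrac23,\ \tfrac16;\qquad \tfrac23,\ 0,\ \tfrac13 .$$
Their sum is $(\deg v+3)/6$ in each case. Hence $\theta(W)=m/3+n/2$.

On the darts of a face of length $l$, the angles of $UW$ are the numbers $j/l-c$ modulo 1, for $0\le j<l$. Represent them in the interval $(0,1]$. The representatives form an arithmetic progression with difference $1/l$ and largest term $1-\{cl\}/l$, so their sum is $(l+1)/2-\{cl\}$. This choice of representatives adds 1 to the angle sum for each occurrence of the eigenvalue 1. By Lemma \ref{lem:meyer}(a),
$$\theta(UW)+n_0(M)=m+\frac f2-\sum_F\{c|F|\}.$$
Lemma \ref{lem:meyer}(b) and Euler's formula $n-m+f=2-2g$ now give
$$
 n_-(M)=\frac m6+\frac{n-f}{2}+\sum_F\{c|F|\}
 =n-\frac m3-1+g+\sum_F\{c|F|\}=n-b_\ve .
$$

\medskip

From now on, $G$ is cubic. Suppose that $\hat y\in\rad M$. By Lemma \ref{lem:meyer}(a), $\hat y=(W-I)z$, where $UWz=z$. On the $\omega^2$-eigenspace of $P$, the operator $W-I$ is invertible and $\hat y$ has no component. So $z$ has no component there either. Consequently, for every dart $d$,
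\begin{align}
 z(\varphi d)&=\kappa z(d), \label{eq:face}\\
 z(d)+\omega z(\rho d)+\omega^2z(\rho^2d)&=0. \label{eq:vertex}
\end{align}
It remains to bound the dimension of the solution space of these equations.

\medskip

\emph{Claim 3. A solution that vanishes on the darts leaving one vertex is zero.}
Suppose that $z$ vanishes on the darts leaving $v$, and let $d$ be a dart from $v$ to $w$. By (\ref{eq:face}), $z(\rho\bar d)=\kappa z(d)=0$ and $\kappa z(\bar d)=z(\rho d)=0$. So $z$ vanishes on two darts leaving $w$, and by (\ref{eq:vertex}) on the third. The claim follows since $G$ is connected.

\medskip

By (\ref{eq:vertex}) and Claim 3, the solution space has dimension at most 2.

\medskip

\emph{Claim 4. If some face length $l$ is not divisible by 3, then $z=0$.}
Let $d_1,\dots,d_l$ be the darts of this face, with $d_j=\varphi d_{j-1}$ and indices modulo $l$. The order of $\kappa$ is 6 or 3, so $\kappa^l\ne1$, and (\ref{eq:face}) gives $z(d_j)=0$ for all $j$. We have $\rho d_j=\varphi\bar d_j$ and $\rho^2d_j=\bar d_{j-1}$. Hence (\ref{eq:vertex}), applied to $d_j$, yields
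$$z(\bar d_j)=-\omega\kappa^{-1}z(\bar d_{j-1}).$$
The order of $-\omega\kappa^{-1}$ is 3 if $\ve=1$, and 6 if $\ve=-1$. Going once around the face, we obtain $z(\bar d_j)=0$ for all $j$. Thus $z$ vanishes on all three darts leaving the initial vertex of $d_1$, and Claim 3 applies. This proves (c).
\end{proof}

The constants 9 and 3 also occur in the signatures $(1,9)$ and $(3,7)$ of the Hermitian forms of Deligne and Mostow \cite{DM} for twelve points on the sphere with equal weights $\frac16$ and $\frac13$. The first of these is the area form in Thurston's description of fullerenes \cite{Thu}. This connection suggested Theorem \ref{thm:fullerene}, although the proof does not use it.

\section{Locating the median eigenvalues}

By Theorem \ref{thm:fullerene}, it suffices to find ten small eigenvalues on each side of zero. They will come from a large piece of the infinite hexagonal lattice $\LL$ inside $G$.

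\begin{proof}[Proof of Theorem \ref{thm:HL}]
Replace each vertex of $G$ by an equilateral triangle of side 1, and glue the triangles as prescribed by the embedding. We obtain a sphere $\Sigma$ that is flat except at twelve cone points of angle $5\pi/3$. It has area $\sqrt3\,n/4$ and diameter at most $2\diam(G)$. We place the vertices of $G$ at the centers of the triangles.

\medskip

\emph{Claim 1. For some absolute constant $c_0>0$, a Euclidean disc of radius $r\ge c_0n/\diam(G)$ admits an injective local isometry into the flat part of\/ $\Sigma$.}
By Alexandrov's theorem \cite{Ale}, $\Sigma$ is isometric to the boundary of a convex polytope $K$ with twelve vertices, possibly a doubly covered polygon. By John's theorem \cite{John}, $K$ contains an ellipsoid, possibly degenerate, whose threefold dilate about its center contains $K$. Let $a_1\ge a_2\ge a_3\ge0$ be its semi-axes. Then $K$ lies in a box with sides $6a_1,6a_2,6a_3$, so the area of $\Sigma$ is at most $216a_1a_2$. Also $2a_1\le\diam(\Sigma)$. Hence $r=a_2/13$ satisfies the required inequality.

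Project $K$ orthogonally to the plane of the two longest axes. The image contains a disc of radius $a_2$, and therefore thirteen disjoint open discs of radius $r$. One of them contains no image of a vertex. The part $\Omega$ of the upper boundary of $K$ above this disc is flat and simply connected. The projection does not increase distances, so geodesics of length less than $r$ from the point above the center stay in $\Omega$. Thus the exponential map at this point is a local isometry from a disc of radius $r$ into $\Omega$. Its composition with the developing map of $\Omega$ is a rigid motion, so it is injective.

\medskip

Inside this disc, $G$ coincides with $\LL$. Put $s=r/20$.

\medskip

\emph{Claim 2. There is an absolute constant $C_1$ such that, if $s\ge10$ and $|\nu|\le1$, then $G$ has at least ten eigenvalues within distance $C_1/s$ of $\nu$.}
View $\LL$ as a brick wall, in which each vertex has one neighbor in its own column and one in each adjacent column. The function $u$ that equals $e^{ij\alpha}$ on the $j$th column satisfies $Au=(1+2\cos\alpha)u$. Choose $\alpha$ so that $Au=\nu u$.

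For a point $o$, let $\chi(v)=\max\{0,1-|v-o|/s\}$ and $x=\chi u$. Then
$$((A-\nu I)x)(v)=\sum_{w\sim v}(\chi(w)-\chi(v))u(w).$$
This is at most $3/s$ in absolute value, and it vanishes when $|v-o|>s+1$. On the other hand, $|x(v)|\ge\frac12$ when $|v-o|\le s/2$. Hence $\|(A-\nu I)x\|\le(C_1/s)\|x\|$. The disc of Claim 1 contains ten disjoint discs of radius $s+2$. The corresponding ten vectors span a space on which the same inequality holds in $G$, and the claim follows from the min-max principle.

\medskip

If $s<\max\{10,C_1\}$, then the theorem holds for large enough $C$, because $R(G)\le3$. Otherwise take $\nu=\pm C_1/s$ and put $E=2C_1/s$. Each of the intervals $[0,E]$ and $[-E,0]$ contains at least ten eigenvalues. By Theorem \ref{thm:fullerene}, at most $n/2+9$ eigenvalues are nonnegative, and at most $n/2+9$ are nonpositive. So fewer than $n/2$ eigenvalues exceed $E$, and fewer than $n/2$ are below $-E$. Thus $R(G)\le E$.
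\end{proof}

\section{Pairing the other eigenvalues}

In this section, $G$ and $\mu$ are as in Theorem \ref{thm:pairing}. In a bipartite graph, changing signs on one color class anticommutes with $A$. The following lemma provides a substitute. Let
$$\psi(\l)=(\l^2-1)(\l^2-9)^3.$$

\begin{lemma}
\label{lem:S}
There is an absolute constant $C_0$ such that, for every $G$, some operator $S$ on $\CC^{V(G)}$ has the following properties.

{\rm (a)} $\|S\|\le C_0$ and $\rank(SA+AS)\le C_0\mu$.

{\rm (b)} $\|\psi(A)x\|\le C_0\|Sx\|$ for all $x$ in a subspace of codimension at most $C_0\mu$.
\end{lemma}

\begin{proof}
We construct $S$ on the lattice $\LL$ and then transfer it to $G$. Call an operator on $\LL$ \DEF{invariant} if it has finite range and commutes with all orientation-preserving symmetries of $\LL$. These symmetries are generated by the translations and by the rotation through $\pi/3$ about the center of a hexagon.

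Let $\sigma$ be multiplication by $1$ and $-1$ on the two color classes of $\LL$. Let $T_1,T_2,T_3$ be the translations by three shortest period vectors with sum zero. They commute with each other, with $\sigma$ and with $A$, and $T_1T_2T_3=I$. Put
$$Z=T_1+T_2+T_3,\qquad \Delta=(T_1-T_2)(T_2-T_3)(T_3-T_1).$$
Then $A^2=3I+Z+Z^*$ and $\Delta^*=-\Delta$. The operators $D_1=i(Z^*-Z)$ and $D_2=i\Delta$ are Hermitian. The rotation through $\pi/3$ permutes the $T_j$ cyclically and inverts them, so it changes the signs of $D_1$ and $D_2$. It also changes the sign of $\sigma$. Hence
$$S=\sigma(D_1+iD_2)$$
is invariant. (The operator $\sigma D_1$ is the second-neighbor term in Haldane's model \cite{Hal}.) Clearly,
\begin{equation}
\label{eq:S}
 SA+AS=0\qquad\textrm{and}\qquad S^*S=SS^*.
\end{equation}
The $T_j$ are the roots of $x^3-Zx^2+Z^*x-1$, so the formula for the discriminant gives
$$\Delta^2=Z^2Z^{*2}-4Z^3-4Z^{*3}+18ZZ^*-27I.$$
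This is symmetric in $Z$ and $Z^*$, and is therefore a polynomial in $A^2$ and $D_1^2$. On substituting $y$ for both $Z$ and $Z^*$ it becomes $(y-3)^3(y+1)$, which equals $\psi(A)/16$ for $y=(A^2-3I)/2$. Thus $\psi(A)=-16D_2^2+q(A^2,D_1^2)D_1^2$ for some polynomial $q$. Since $D_j^2=(\sigma D_j)^2$, and each $\sigma D_j$ is a linear combination of $S$ and $S^*$, there are invariant operators $X$ and $Y$ such that
\begin{equation}
\label{eq:ideal}
 \psi(A)=XS+YS^*.
\end{equation}

To transfer these identities, we use the operators $Q$ and $P$ of Section \ref{sect:faces}. (A similar bounded-rank principle for fullerenes appears in \cite{NB}.) On $\LL$ they generate the triangle group $\langle Q,P\mid Q^2,P^3,(QP)^6\rangle$. This group acts simply transitively on the darts, and so does the group of orientation-preserving symmetries, which commutes with it. Therefore every invariant operator on dart functions is a finite linear combination of words in $Q$ and $P$. Moreover, a combination of words that vanishes on $\LL$ belongs, modulo $Q^2=P^3=I$, to the two-sided ideal generated by $(QP)^6-I$. On $G$ we have $Q^2=P^3=I$ and $\rank((QP)^6-I)\le\mu$. So any fixed combination that vanishes on $\LL$ has rank $O(\mu)$ on $G$.

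In both graphs, the map $y\mapsto\hat y/\sqrt3$ identifies vertex functions isometrically with the image of $\Pi=(I+P+P^2)/3$, and it turns $A$ into $3\Pi Q\Pi$. Write each of $S,X,Y$, once and for all, in the form $\Pi w\Pi$, where $w$ is a combination of words. Evaluate these expressions on $G$. The resulting operators have norms bounded by an absolute constant, and they satisfy the three identities in (\ref{eq:S}) and (\ref{eq:ideal}) up to errors of rank $O(\mu)$. This gives (a). On the common kernel of the errors, $\|S^*x\|=\|Sx\|$ and $\psi(A)x=XSx+YS^*x$, which gives (b).
\end{proof}

Let $B=-A$ and $0<\delta\le\frac12$. We say that $t\in(-3,3)$ is \DEF{admissible} if its distance from the eigenvalues of $A$ and $B$, and from the roots of $\psi$, is at least $\delta$. Let $N_A(t)$ be the number of eigenvalues of $A$ that exceed $t$ and are not roots of $\psi$. Define $N_B(t)$ in the same way.

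The proof of the next lemma uses Newman's polynomials \cite{New}, in a way familiar from the theory of matrices of low displacement rank \cite{BT}.

\begin{lemma}
\label{lem:count}
If\/ $t$ is admissible, then $|N_A(t)-N_B(t)|\le C_2\,\mu\log^2(1/\delta)$, where $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
Lemma \ref{lem:S} is symmetric in $A$ and $B$, so it suffices to bound $N_A(t)-N_B(t)$ from above. Let $J$ and $a$ be the least positive integers with $2^J\delta\ge6$ and $9^a\delta^{16}>C_0^2$. Both are $O(\log(1/\delta))$. Put
$$p(y)=\prod_{j=0}^J(y-2^j\delta)^a .$$
If $\delta\le y\le6$, then all ratios $|y-2^j\delta|/(y+2^j\delta)$ are at most 1, and one of them is at most $\frac13$. Hence $|p(y)|\le3^{-a}|p(-y)|$, and $p(-y)\ne0$. Let $p_1(\l)=p(t-\l)$ and $p_2(\l)=p(\l-t)$. Write $\psi=\psi_+\psi_-$, where the monic factors have their roots above and below $t$, respectively. Every eigenvalue $\l$ of $A$ or $B$ then satisfies
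\begin{align}
 |p_2(\l)|&\le3^{-a}|p_1(\l)|,& |\psi_-(\l)|&\ge\delta^8 &&\textrm{if } \l>t, \label{eq:above}\\
 |p_1(\l)|&\le3^{-a}|p_2(\l)|,& |\psi_+(\l)|&\ge\delta^8 &&\textrm{if } \l<t. \label{eq:below}
\end{align}

Let $E_A$ and $E_B$ be the spans of the eigenvectors counted by $N_A(t)$ and $N_B(t)$. For $w\in E_A$, put
$$x=(\psi p_1)(A)w,\qquad x'=(\psi_+\psi p_2)(A)w.$$
Both polynomials have degree at most $b=16+a(J+1)$. Consider the following linear conditions on $w$:
\begin{enumerate}
\item[(i)] $(SA-BS)A^jw=0$ for $0\le j<b$;
\item[(ii)] $x$ lies in the subspace of Lemma \ref{lem:S}(b);
\item[(iii)] $Sx$ is orthogonal to $E_B$.
\end{enumerate}
They define a subspace of codimension at most $C_0\mu(b+1)+N_B(t)$ in $E_A$. It is therefore enough to show that they force $w=0$.

Suppose that $w\ne0$. Then $\gamma=\|\psi_+(A)x\|$ is positive, since $\psi$ and $p_1$ do not vanish at the eigenvalues of $A$ on $E_A$. By (i),
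$$Sx=(\psi p_1)(B)Sw\qquad\textrm{and}\qquad Sx'=(\psi_+\psi p_2)(B)Sw.$$
The first equation and (iii) show that $Sx$ has components only in eigenspaces of $B$ with $\l<t$. Comparing these components by (\ref{eq:below}), we get $\|Sx'\|\ge3^a\delta^8\|Sx\|$. By (ii) and (\ref{eq:above}),
$$C_0\|Sx\|\ge\|\psi(A)x\|\ge\delta^8\gamma
\qquad\textrm{and}\qquad
\|Sx'\|\le C_0\|x'\|\le C_0\,3^{-a}\gamma .$$
The three inequalities together give $9^a\delta^{16}\le C_0^2$, contrary to the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairing}]
Take $\delta=\eta/(12n^2)$ and $K=C_2\,\mu\log^2(1/\delta)+1$. The points of $(-3,3)$ that are not admissible have total measure at most $2\delta(2n+4)\le6n\delta$. Let
$$\xi(t)=|\{i:\l_i>t\}|-|\{i:\l_i<-t\}|,$$
and let $d$ be the multiplicity of the eigenvalue 1 of $G$ minus that of $-1$. The eigenvalues $\pm3$ have multiplicity at most 1. By Lemma \ref{lem:count}, for admissible $t$,
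$$|\xi(t)-d|\le K\ \textrm{ if }\ 0<t<1,\qquad\textrm{and}\qquad |\xi(t)|\le K\ \textrm{ if }\ 1<t<3.$$
For other values of $t$, the left sides are at most $2n$. Since $\int_0^3\xi(t)\,dt=\sum_i\l_i=0$, it follows that $|d|\le3K+12n^2\delta\le3K+1$. We also have $\xi(-t)=\xi(t)$ for admissible $t$. Hence $|\xi(t)|\le4K+1$ for every admissible $t\ne0$.

Choose $C$ so that $k\ge4K+1$. Suppose that $i+j\ge n+1+k$ and $\l_i+\l_j>\eta$. The interval $(-\l_j,\l_i)$ is longer than $6n\delta$, so it contains an admissible $t\ne0$. At least $i$ eigenvalues exceed $t$, and at most $n-j$ are below $-t$. Thus $\xi(t)\ge i+j-n>k$, a contradiction. The other inequality follows by the same argument applied to $-A$.
\end{proof}

\appendix

\section{Some fullerenes and their eigenvalues}

Here we give the examples promised in Theorem \ref{thm:fullerene}. They are the narrowest nanotubes.

For $s\ge2$, let $G_s$ have vertices $v_{i,j}$, where $1\le i\le2s$ and $j\in\mathbb{Z}_5$. For $i=1$ and $i=2s$, join $v_{i,j}$ to $v_{i,j+1}$. For every $i<2s$, join $v_{i,j}$ to $v_{i+1,j}$, and if $i$ is even, also to $v_{i+1,j+1}$. Then $G_s$ is a fullerene of order $n=10s$, and $G_2$ is the dodecahedron.

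\begin{lemma}
If $s\ge3$, then $n_+(G_s)=n/2+3$ and $n_-(G_s)=n/2-3$.
\end{lemma}

\begin{proof}
The rotation $j\mapsto j+1$ splits $A$ into five Hermitian tridiagonal matrices of order $2s$, indexed by $k=0,\pm1,\pm2$. In the $k$th matrix, the first and the last diagonal entries equal $a=2\cos(2\pi k/5)$, and the other diagonal entries are zero. The absolute values of the off-diagonal entries are $1,b,1,\dots,b,1$, where $b=2\cos(\pi k/5)$. The determinant is
$$(-1)^s\bigl(1-a^2b^{2s-2}\bigr).$$
If $a$ is replaced by 0, the matrix is nonsingular and has a symmetric spectrum, so it has $s$ positive eigenvalues.

Let $\phi=(1+\sqrt5)/2$. For $k=\pm2$ we have $a=-\phi$ and $b=1/\phi$, so $a^2b^{2s-2}<1$. The determinant stays nonzero as the two diagonal entries move from 0 to $a$, and there are still $s$ positive eigenvalues. For $k=0$ we have $a=b=2$, and for $k=\pm1$ we have $a=1/\phi$ and $b=\phi$. In these three cases $a>0$ and $a^2b^{2s-2}>1$. The diagonal entries then form a positive semidefinite perturbation of rank 2 that reverses the sign of the determinant, so there are exactly $s+1$ positive eigenvalues. Altogether, $G_s$ is nonsingular and $n_+(G_s)=5s+3$.
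\end{proof}

\end{document}
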